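\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
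\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\title{\sc Syzygies of Jacobi forms of degree $2$\\ and the Monster primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Jacobi forms of degree $2$, index $m$ and even weight form a module over
Igusa's polynomial ring of Siegel modular forms. It is known to be free for
$m=1$ and $m=2$. We prove that it is free for only finitely many $m$, the
largest being $71$. For a prime index $p$ it is free exactly when $p$ divides
the order of the Monster group. We also determine its projective dimension for
every prime index: its second syzygies count the paramodular eigenforms of
weight $2$, level $p$ and sign $+1$ that are not lifts.
\end{abstract}

\section{Introduction}
Eichler and Zagier proved that the Jacobi forms of any fixed index form a free
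module over the ring of elliptic modular forms \cite[\S8]{EZ}. The same question
can be asked in degree $2$, where the modular forms of even weight again form a
polynomial ring. Ibukiyama \cite{Ibu} showed that the Jacobi forms of even weight
form a free module in index $1$ and in index $2$, by relating their Taylor
coefficients to vector-valued Siegel modular forms. Aoki and Ibukiyama \cite{AI}
have recently extended the result in index $1$ to groups of level at most $4$.
All these modules are free, and as far as we know the question was open for
every index $m\geq3$.

In this paper we show that the theorem of Eichler and Zagier fails in degree $2$
for every index above $71$, and we settle the question for all prime indices. We
do not construct generators. Instead we identify the obstructions to freeness
with automorphic forms on the metaplectic group.

\subsection{Jacobi forms}
Let $\Gamma=\Sp(4,\Z)$ act on the Siegel upper half-space $\HH_2$. We write
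$e(x)=e^{2\pi ix}$, we denote the transpose of a matrix $x$ by $x'$, and we put
$y[x]=x'yx$. A Jacobi form of degree $2$, weight $k$ and index $m\geq1$ is a
holomorphic function $\Phi$ on $\HH_2\times\C^2$ such that
\begin{align*}
\Phi(\gamma\tau,{j'}^{-1}z)&=\det(j)^k\,e\bigl(m\,(j^{-1}c)[z]\bigr)\,\Phi(\tau,z),\\
\Phi(\tau,z+\tau\lambda+\mu)&=e(-m\tau[\lambda]-2m\lambda'z)\,\Phi(\tau,z)
\end{align*}
for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$
and $\lambda,\mu\in\Z^2$, where $j=c\tau+d$. Let $J_{k,m}$ be the space of these
forms. Then
\[
\J_m=\bigoplus_{k\ \mathrm{even}}J_{k,m}
\quad\text{is a graded module over}\quad
A=\C[\psi_4,\psi_6,\chi_{10},\chi_{12}],
\]
the ring of Siegel modular forms of even weight \cite{Igusa}. We denote the ideal
generated by the four variables by $\mm$.

Let $g^+(m)$ be the genus of the quotient $X_0^+(m)$ of $X_0(m)$ by the Fricke
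involution. It vanishes precisely for (cf.\ \cite{Ogg1})
\begin{equation}\label{ogg}
m\in\{1,\dots,21,\ 23,\dots,27,\ 29,31,32,35,36,39,41,47,49,50,59,71\}.
\end{equation}
Ogg \cite{Ogg2} observed that the fifteen primes in this list are those dividing
the order of the Monster group.

\begin{mainthm}
If the $A$-module $\J_m$ is free, then $g^+(m)=0$. The converse holds when $m$ is
prime. In particular, $71$ is the largest index for which $\J_m$ is free.
\end{mainthm}

A more precise version is stated in Section~\ref{sec:res}. We do not decide the
$22$ composite indices in (\ref{ogg}), and we do not treat odd weights. The first
assertion of the theorem is proved by a direct construction. The converse relies
on the results recalled next, and through them on Arthur's endoscopic
classification \cite{Arthur}.

\subsection{The discrete spectrum of the metaplectic group}
Fix a global Weil representation $\omega$ of $\Mp_4$ attached to a quadratic form
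in one variable. This choice normalizes parabolic induction. It also attaches to
each irreducible genuine representation $\pi_v$ of $\Mp_4(\Q_v)$ a
four-dimensional symplectic $L$-parameter and a character of its component group
\cite{AB,GS1}. Let $s(\pi_v)=\pm1$ be the value of this character at $-1$. We
write $S_2$ for the $L$-parameter of the Steinberg representation $\St$ of
$\PGL_2$, and $[d]$ for the $d$-dimensional representation of Arthur's
$\mathrm{SL}_2$.

\begin{theorem}[Gan and Ichino \cite{GI1,GI2}]\label{GI}
Let $\pi$ be an irreducible representation in the genuine discrete spectrum of
$\Mp_4$ over $\Q$. Its Satake parameters at almost all places are given by a
unique parameter $\phi$ of one of the shapes
\[
\Pi,\qquad \sigma_1\boxplus\sigma_2,\qquad \sigma\boxplus\chi[2],\qquad
\chi[2]\boxplus\tilde\chi[2],\qquad \varrho[2],\qquad \chi[4].
\]
Here $\Pi$ is cuspidal of symplectic type on $\GL_4$; the representations
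$\sigma$ and $\sigma_1\neq\sigma_2$ are cuspidal on $\PGL_2$; the characters
$\chi\neq\tilde\chi$ have order at most $2$; and $\varrho$ is cuspidal on $\GL_2$
with central character of order exactly $2$.
\begin{enumerate}
\item[(a)] In the first two cases $\pi_v$ has $L$-parameter $\phi_v$ for all $v$.
For $\phi=\Pi$, a tensor product of members of the local packets has
multiplicity one if $\prod_v s(\pi_v)=\epsilon(\frac12,\Pi)$, and multiplicity
zero otherwise.
\item[(b)] If $\phi=\sigma\boxplus1[2]$, then each $\pi_v$ is the theta lift of an
extension to $\mathrm O(V)$ of $\sigma_v$ or of its Jacquet--Langlands transfer.
Here $V$ is a ternary space with the same discriminant as the form defining
$\omega$. If $v$ is finite and $\sigma_v=\eta\St$, then the $L$-parameter of
$\pi_v$ contains $\eta S_2$.
\end{enumerate}
\end{theorem}

The last sentence is also a special case of \cite{AG}. The input on non-split
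orthogonal groups used in \cite{GI1} is provided by \cite{Ish2}. Ishimoto
\cite{Ish1} has applied the work of Gan and Ichino to Jacobi forms of degree $2$
and index $1$.

Let $I_1$ be the $L$-parameter of the discrete series $D_2$ of weight $2$ of
$\PGL_2(\R)$. By \cite{Arthur,Sch1,Sch2}, the representations $\Pi$ of conductor
$N$ with parameter $I_1\oplus I_1$ at infinity correspond bijectively to the
paramodular newforms of weight $2$ and level $N$ that are not Gritsenko lifts,
taken up to scalars. The Atkin--Lehner signs are the local root numbers. There
are no such forms for $N=1$, since $A$ is zero in weight $2$. For a prime $p$,
let $n(p)$ be the number of those of level $p$ and sign $+1$.

\begin{theorem}[Poor and Yuen \cite{PY}]\label{PY}
We have $n(277)=1$, and $n(p)=0$ for all primes $p<600$ other than
$277$, $349$, $353$, $389$, $461$, $523$ and $587$.
\end{theorem}

\section{Results}
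We first express the failure of freeness in terms of two local cohomology groups.
We then compare these with spaces of harmonic forms, and construct harmonic forms
from differentials on $X_0^+(m)$.

\subsection{Modules of forms of half-integral weight}
Let $\tilde\Gamma$ be the group of pairs $(\gamma,\delta)$, where
$\gamma\in\Gamma$ and $\delta$ is a holomorphic square root of $\det(c\tau+d)$.
The theta functions
\[
\vartheta_{m,r}(\tau,z)=\sum_{x\equiv r\ (2m)}e\bigl(\tau[x]/4m+x'z\bigr),
\qquad r\in(\Z/2m)^2,
\]
transform with weight $\frac12$ and a unitary representation $\rho_m$ of
$\tilde\Gamma$ with finite image. Let $V_m$ be the subrepresentation fixed by
$r\mapsto-r$. From now on $W$ is either $V_m$ or its dual $V_m^*$.

\begin{definition}
Let $M_w(W)$ be the space of holomorphic functions $F:\HH_2\to W$ with
$F(\gamma\tau)=\delta(\tau)^{2w}\,(\gamma,\delta)\cdot F(\tau)$ for all
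$(\gamma,\delta)\in\tilde\Gamma$. We put
\[
M(W)=\bigoplus_{w\in\frac32+2\Z}M_w(W),\qquad h(W)=\dim H^2_\mm(M(W)).
\]
\end{definition}

The theta decomposition $\Phi=\sum_rF_r\vartheta_{m,r}$ identifies $J_{k,m}$ with
$M_{k-1/2}(V_m^*)$, see \cite{Ziegler}. Hence $\J_m\cong M(V_m^*)$.

\begin{proposition}\label{algebra}
\begin{enumerate}
\item[(a)] The $A$-module $M(W)$ is finitely generated and reflexive. Up to a
shift, its dual is $M(W^*)$.
\item[(b)] The module $H^2_\mm(M(W))$ is concentrated in weight $\frac32$.
\item[(c)] If $m$ is squarefree, then $M(W)$ is locally free on
$\Spec A\setminus\{\mm\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the standard properties of the Satake compactification \cite{Freitag}.
Let $\Gamma_1$ be the subgroup of $\tilde\Gamma$ of elements that are trivial
modulo $3$ and act trivially in $\rho_1\oplus\rho_m$. Put
$X=\Gamma_1\backslash\HH_2$ and let $X^*$ be its Satake compactification. The
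four functions $\vartheta_{1,r}(\tau,0)$ have no common zero on $X^*$. So the
forms of weight $w\in\frac12\Z$ on $\Gamma_1$ are the sections of a line bundle
$\LL^w$ on $X^*$, and $\LL^{1/2}$ is ample. The ring
$R=\bigoplus_wH^0(X^*,\LL^w)$ is normal and finite over $A$. The module $M(W)$ is
the part of $(R\otimes W)^{\tilde\Gamma}$ in weights congruent to $\frac32$
modulo $2$. It is therefore a direct summand of the $A$-module $R\otimes W$.

(a) Reflexivity follows from the normality of $R$. The canonical sheaf of $X^*$
is $\LL^3$, equivariantly for $\tilde\Gamma$, and so $\Hom_A(R,A(-32))=R(3)$. Now
take direct summands, and note that $w\mapsto3-w$ preserves $\frac32+2\Z$.

(b) We have $H^2_\mm(R)_w=H^1(X^*,\LL^w)$. For $w<0$ this is zero by Mumford's
vanishing theorem for normal varieties \cite{Mum1}. On a smooth toroidal
compactification with normal crossing boundary $D$, the class $K+D$ is the
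pullback of $\LL^3$ \cite{Mum2}. Hence $X^*$ is log canonical. Kodaira vanishing
for log canonical varieties \cite{Fujino} gives $H^1(X^*,\LL^w)=0$ for $w>3$. The
only weight left is $\frac32$.

(c) Near a point of a one-dimensional boundary component, $X^*$ is a flat family
over a disc of normal cones over elliptic curves. So $X^*$ is Cohen--Macaulay
away from its zero-dimensional cusps. Consequently $R$ and $M(W)$ are locally
free over $A$ away from the line that lies over the zero-dimensional cusp of
$\operatorname{Proj}A$.

At this cusp $\psi_6/\psi_4$ is a unit of weight $2$. Hence the analytic local
ring $\OO$ is regular of dimension $3$, and it is enough to show that the
$\OO$-module $N$ of germs of $W$-valued forms of weight $\frac32$ is free. We use
leading terms, as in the invariant theory of reflection groups \cite{Looijenga}.
The elements of $N$ are the convergent series $\sum_{T\geq0}a(T)q^T$, where
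$q^T=e(\tr T\tau)$, that satisfy two conditions. First, $a(T)$ lies in the
subspace $W_T$ on which every translation $\beta$ acts by $e(\tr T\beta)$.
Second, $a$ is equivariant for a certain unitary action of $\PGL_2(\Z)$ on $W$.

Write $T$ as a binary form $[a,b,c]$ and use the coordinates $t_1=c-a$, $t_2=a-b$,
$t_3=b$. The integral forms make up $\Z^3$, and $W_T$ depends only on $T$ modulo
$\Z^3$. Every rational $T\geq0$ is equivalent to a unique reduced form, that is,
one with all $t_i\geq0$. The stabilizer of a reduced form is generated by the
reflections $s_i$ in those walls $t_i=0$ that contain it. Put $\hgt(T)=4a-b+3c$.
Then $\hgt(s_iT)-\hgt(T)$ is a positive multiple of $t_i$. It follows that the
reduced form is the unique element of least height in its orbit.

Filter $\OO$ and $N$ by height. The sum of a monomial over its orbit converges on
$\HH_2$, so
\[
\gr\OO=\C[q_1,q_2,q_3],\qquad
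\gr N=\bigoplus_{T\ \mathrm{reduced}}\Bigl(W_T\cap\bigcap_{t_i(T)=0}W^{s_i}\Bigr)q^T .
\]
Split $\gr N$ according to the class of $T$ modulo $\Z^3$. Represent a class by
$T_0$ with $0\leq t_i<1$, and put $I=\{i:t_i(T_0)=0\}$. We claim that $W_{T_0}$
has a basis such that each of the subspaces $W_{T_0}^{s_i}$, $i\in I$, is spanned
by part of it. This is linear algebra if $|I|\leq2$. If $|I|=3$, then $T_0=0$,
and $W_0$ is spanned by the basis vectors indexed by those $r$ with
$r_1^2\equiv r_2^2\equiv0\pmod{4m}$. For squarefree $m$ this forces $r=0$, so
$\dim W_0=1$ and the claim holds again. The elements
\[
v\,q^{T_0}\prod_{i\in I,\ s_iv\neq v}q_i\,,
\]
with $v$ running through these bases, form a basis of $\gr N$ over $\gr\OO$.

Lift them to elements $G_1,\dots,G_d$ of $N$, where $d=\dim W$. The completion of
$\OO$ for the height filtration is a power series ring in three variables. It is
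a quotient of the usual completion $\hat\OO$, hence equal to it. By successive
approximation, each $G\in N$ is uniquely a sum $\sum c_iG_i$ with
$c_i\in\hat\OO$. The rank of $N$ is at most $d$ by Galois descent, so
$uG\in\sum\OO G_i$ for some non-zero $u\in\OO$. Then
$uc_i\in u\hat\OO\cap\OO=u\OO$. Thus $c_i\in\OO$, and $N$ is free.
\end{proof}

A reflexive $A$-module $M$ has projective dimension at most $2$. By local duality
$\Ext^2_A(M,A)$ is dual to $H^2_\mm(M)$. If $M$ is locally free on
$U=\Spec A\setminus\{\mm\}$, then moreover
$\Ext^1_A(M,A)=H^1(U,M^\vee)=H^2_\mm(M^\vee)$. For squarefree $m$ we conclude that
\begin{equation}\label{ext}
\dim\Ext^1_A(\J_m,A)=h(V_m),\qquad \dim\Ext^2_A(\J_m,A)=h(V_m^*).
\end{equation}

\subsection{Harmonic forms}
Consider smooth $W$-valued $(0,1)$-forms $\alpha$ on $\HH_2$ that transform under
$\tilde\Gamma$ with weight $\frac32$. Let $|\alpha|$ be the pointwise norm for the
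invariant metric and let $Y=\operatorname{Im}\tau$. We define $\|\alpha\|^2$ as
the integral of $|\alpha|^2\det Y^{3/2}$ over Siegel's fundamental domain
$\mathcal F$ for the invariant measure. The diagonal entries of $Y$ satisfy
$\sqrt3/2\leq y_1\leq y_2$ on $\mathcal F$.

\begin{definition}
Let $\Harm(W)$ be the space of such forms with $\|\alpha\|<\infty$ that are
killed by the Dolbeault Laplacian $\Box$. Let $\Harm_0(W)$ be the subspace of
cusp forms.
\end{definition}

The metric on $X$ is complete, so these forms are killed by $\db$ and $\db^*$. A
cusp form decreases faster than any power of $y_2$ on $\mathcal F$. The first
inequality below is a variant of the injectivity of cuspidal cohomology
\cite{Harris}.

\begin{proposition}\label{sandwich}
We have $\dim\Harm_0(W)\leq h(W)$. If $m$ is squarefree, then
$h(W)\leq\dim\Harm(W)$.
\end{proposition}

\begin{proof}
Put $M=M(W)$. Let $F_1,\dots,F_4$ be powers of the generators of $A$ that have a
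common weight. Then $H^2_\mm(M)$ is the first \v Cech cohomology group of $M$ for
the cover by the sets $F_i\neq0$. Modular forms are bounded on $\mathcal F$. The
function $S=\sum|F_i|^2$ is bounded away from zero there, because the $F_i$ have
no common zero on the Satake compactification.

Let $\alpha\in\Harm_0(W)$. The form $F_i\alpha$ is closed, square integrable and
of weight greater than $3$. In such a weight the line bundle is the canonical
bundle tensored with a bundle whose curvature is a positive multiple of the
K\"ahler form. The $L^2$ existence theorem \cite{AV} therefore gives a smooth
square integrable solution of $\db u_i=F_i\alpha$. We take the solution of least
norm, which is equivariant and linear in $\alpha$. By the Koecher principle
$F_ju_i-F_iu_j\in M$. So the cocycle $u_i/F_i-u_j/F_j$ defines a class in
$H^2_\mm(M)$.

Suppose this class is zero. Then there are $b_i\in M[1/F_i]$ of weight $\frac32$
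such that the functions $u_i/F_i-b_i$ glue to a function $u$, and $\db u=\alpha$.
On the part of $\mathcal F$ where $|F_i|$ is largest we have $|u|\ll|u_i|+1$.
Hence $|u|\,|\alpha|\det Y^{3/2}$ is integrable. Choose compactly supported
cut-off functions $\zeta_n\to1$ on $X$ with $|d\zeta_n|\leq1/n$. Since
$\db^*\alpha=0$, we get
$\langle\zeta_n\alpha,\alpha\rangle=-\langle u\,\db\zeta_n,\alpha\rangle\to0$.
Thus $\alpha=0$, which proves the first inequality.

For the second, represent a basis of $H^2_\mm(M)$ by cocycles of weight $\frac32$.
After raising the $F_i$ to a power, every cocycle in their span has the form
$g_{ij}/F_iF_j$ with $g_{ij}\in M$. The corresponding Dolbeault representative is
\[
\alpha=F_i^{-1}\sum_jg_{ij}\,\db\bigl(\bar F_j/S\bigr)\qquad\text{on }\{F_i\neq0\}.
\]
The Fourier expansion shows that $|dF_j|\ll e^{-cy_1}$ on $\mathcal F$ for some
$c>0$. The same bound follows for $|\alpha|$, and so
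\[
\|\alpha\|^2\ll\iint_{\sqrt3/2\leq y_1\leq y_2}
e^{-2cy_1}\,y_1\,(y_1y_2)^{-3/2}\,dy_1\,dy_2<\infty .
\]
It remains to show that the class of the cocycle is zero if the harmonic
projection of $\alpha$ is zero.

In that case $\alpha_t=e^{-t\Box}\alpha$ and all the forms $\Box^n\alpha_t$ tend
to zero in $L^2$ as $t\to\infty$, by the spectral theorem. By elliptic estimates
$\alpha_t\to0$ locally uniformly. Moreover
$\alpha-\alpha_t=\db\bigl(\db^*\int_0^t\alpha_s\,ds\bigr)$, and the function in
brackets is smooth by elliptic regularity.

Take general $f_1,f_2\in A$ of weight $d$, a large multiple of $60$. The boundary
of $X^*$ has dimension one, so by Bertini's theorem $f_1=f_2=0$ is a smooth
compact curve $C$ inside $X$. The restriction of $\alpha$ to $C$ is a limit of
exact forms, hence exact. So our class maps to zero in the weight $\frac32$ part
of $H^2_\mm(M/(f_1,f_2)M)$, which is a direct summand of
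$H^1(C,\LL^{3/2})\otimes W$.

By Proposition~\ref{algebra}(c), the modules $H^2_\mm(M)$ and $H^3_\mm(M)$ have
finite length. They therefore vanish in weights $\frac32-d$ and $\frac32-2d$. The
long exact sequences for the $M$-regular sequence $f_1,f_2$ now show that both maps
\[
H^2_\mm(M)\longrightarrow H^2_\mm(M/f_1M)\longrightarrow H^2_\mm(M/(f_1,f_2)M)
\]
are injective in weight $\frac32$. Hence the class is zero.
\end{proof}

We will use the standard description of harmonic forms in terms of
representations (cf.\ \cite{BG,CO,Harris}). By Kuga's lemma, a $(0,1)$-form of
weight $w$ with infinitesimal character $(w-1,w-2)$ is killed by $\Box$.
Conversely, square integrable harmonic forms lie in the discrete spectrum and
have this infinitesimal character. For $w=\frac32$ it is Weyl conjugate to
$(\frac12,\frac12)$.

\subsection{A theta lift from $X_0^+(m)$}
Let $L$ be the lattice of polynomials $x(z)=maz^2+bz+c$ with $a,b,c\in\Z$, which
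we write as $x=[ma,b,c]$. The form $Q(x)=(b^2-4mac)/4m$ has signature $(2,1)$.
The lattice $L$ is dual to an even lattice, with discriminant form
$(\Z/2m,\,b^2/4m)$. For $z=\xi+iy$ in the upper half-plane $\HH$, put
\[
p_z(x)=\frac{ma|z|^2+b\xi+c}{y},\qquad\text{so that}\quad
4mQ(x)=\frac{|x(z)|^2}{y^2}-p_z(x)^2,\quad
\frac{\partial p_z(x)}{\partial\bar z}=\frac{x(z)}{2iy^2}.
\]
For a pair $\mathbf x=(x_1,x_2)$, let $Q(\mathbf x)$ be half its Gram matrix. Put
$Z=(x_1(z),x_2(z))'$ and $P=(p_z(x_1),p_z(x_2))'$, and let
$\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
following kernel is of the type introduced by Kudla and Millson \cite{KM}.

\begin{definition}
For a cusp form $f$ of weight $2$ on $\Gamma_0(m)$ we define
\begin{align*}
\varphi(\mathbf x,\tau,z)&=\det Y^{-1/2}\,(\mathsf JYZ)'\,d\bar\tau\,P\;
\exp\bigl(-\pi Y[P]/m\bigr)\,e\bigl(\tr Q(\mathbf x)\tau\bigr),\\
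\alpha_f&=\int_{\Gamma_0(m)\backslash\HH}f(z)\sum_{\mathbf x\in L^2}
\varphi(\mathbf x,\tau,z)\,\mathsf e_{(b_1,b_2)}\;\frac{d\xi\,dy}{y^2},
\end{align*}
where the $\mathsf e_r$ are the standard basis of $\rho_m$.
\end{definition}

\begin{proposition}\label{lift}
The form $\alpha_f$ lies in $\Harm_0(V_m)$. It is non-zero if $f(z)\,dz$ is a
non-zero differential on $X_0^+(m)$. Hence $h(V_m)\geq g^+(m)$ for all $m$.
\end{proposition}

\begin{proof}
The integrand is invariant under $\Gamma_0(m)$. The sum of the absolute values of
the terms of the series grows polynomially at the cusps, while $f$ decays
exponentially. This justifies the unfoldings below and shows that $\alpha_f$ has
moderate growth.

The entries of $ZP'$ are harmonic polynomials in $\mathbf x$. So the theta series
with coefficient $ZP'$ transforms by
$\Theta\mapsto\delta^2\bar\delta\;j\,\Theta\,\bar\jmath\,'$ and by $\rho_m$. Under
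$\gamma$ we have $Y\mapsto\bar\jmath\,'^{-1}Yj^{-1}$ and
$d\bar\tau\mapsto\bar\jmath\,'^{-1}d\bar\tau\,\bar\jmath^{\,-1}$, and
$\mathsf J\,\bar\jmath\,'^{-1}=\bar\delta^{-2}\,\bar\jmath\,\mathsf J$. The total
factor for $\alpha_f$ is therefore
$\delta\bar\delta\cdot\delta^2\bar\delta\cdot\bar\delta^{-2}=\delta^3$. Since
$\varphi$ is even in $\mathbf x$, the values of $\alpha_f$ lie in $V_m$. The theta
correspondence from $\mathrm O(2,1)$ to $\Mp_4(\R)$ sends the infinitesimal
character $(\lambda)$ to $(\lambda,\frac12)$ \cite{Prz}, and $\lambda=\frac12$ in
weight $2$. Thus $\Box\alpha_f=0$.

Next we show that the two constant terms vanish. The constant term along the
Siegel parabolic comes from the pairs with $Q(\mathbf x)=0$. The pair
$\mathbf x=0$ contributes nothing. Any other such pair spans an isotropic line,
and its term is invariant under the unipotent group fixing the corresponding cusp
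of $\HH$. Unfolding produces the constant term of $f$ at that cusp, which is zero.

For the Klingen parabolic we keep the pairs with $Q(x_2)=0$ and $x_1\perp x_2$. We
then average over $u\in\R/2m\Z$ the pullback by $\tau\mapsto B_u\tau B_u'$, where
$B_u=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. This pullback
replaces $\mathbf x$ by $(x_1+ux_2,x_2)$ in $\varphi$. For fixed $x_2\neq0$ the
average is a sum of integrals over lines $x_1+\R x_2$. It is therefore invariant
under the unipotent group fixing $x_2$, and contributes zero as before. For
$x_2=0$, the function $\varphi/y^2$ is a multiple, depending only on $\tau$ and
$Q(x_1)$, of $\partial_{\bar z}\exp(-\pi y_1p_z(x_1)^2/m)$. Since $f$ is
holomorphic, these terms contribute zero by Stokes' theorem. So $\alpha_f$ is a
cusp form.

Finally, let $f=\sum_{k\geq k_0}a(k)e(kz)$, with $a(k_0)\neq0$, be invariant under
the Fricke involution. Consider the component $r=(1,0)$ of $\alpha_f$ and its
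Fourier term with $Q(\mathbf x)=\operatorname{diag}(1/4m,0)$. The possible $x_1$
form a single $\Gamma_0(m)$-orbit \cite[\S I.1]{GKZ}, that of $x_1=[0,1,0]$, with
stabilizer $\pm1$. For this $x_1$, the vector $x_2$ is $0$, $[0,0,n]$ or
$[mn,0,0]$ with $n\neq0$. The first contributes zero. The negative of the Fricke
involution fixes $x_1$ and interchanges the other two families, so these
contribute equally.

Pull back by $B_u$ and take the coefficient of $d\bar\tau_{11}$ at $\tau=i1_2$. Up
to a non-zero constant, the result is
\[
\sum_{n\neq0}\sum_{k\geq k_0}n\,a(k)\,e(-knu)\int_\HH\frac{\xi}{y}\,e(kz)
\exp\Bigl(-\frac{\pi(\xi^2+n^2)}{my^2}\Bigr)\frac{d\xi\,dy}{y^2}.
\]
The integral over $\xi$ is $i$ times a positive number. Only the term
$(k,n)=(k_0,1)$ involves $e(-k_0u)$. Hence $\alpha_f\neq0$. The last assertion
follows from Proposition~\ref{sandwich}.
\end{proof}

\subsection{The resolution of $\J_p$}\label{sec:res}
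Here is the precise form of our result.

\begin{mainthm}
\begin{enumerate}
\item[(a)] If $g^+(m)>0$, then $\J_m$ is not free.
\item[(b)] If $p$ is a prime with $g^+(p)=0$, then $\J_p$ is free.
\item[(c)] For every prime $p$, the minimal free resolution of $\J_p$ has the form
\[
0\longrightarrow A(-34)^{n(p)}\longrightarrow P_1\longrightarrow P_0
\longrightarrow\J_p\longrightarrow0 .
\]
\end{enumerate}
\end{mainthm}

So the projective dimension of $\J_p$ is $0$ if $g^+(p)=0$, it is $2$ if $n(p)>0$,
and it is $1$ in all other cases. Theorem~\ref{PY} then gives
Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
$p$ & $g^+(p)$ & $n(p)$ & projective dimension\\ \hline
$2,3,5,7,11,13,17,19,23,29,31,41,47,59,71$ & $0$ & $0$ & $0$\\
all other primes below $277$ & $>0$ & $0$ & $1$\\
$277$ & $10$ & $1$ & $2$
\end{tabular}
\caption{The modules $\J_p$ for $p\leq277$.}\label{table}
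\end{table}

\begin{remark}
The paramodular conjecture \cite{BK} matches the forms counted by $n(p)$ that
have rational eigenvalues with the isogeny classes of abelian surfaces over $\Q$
of conductor $p$ and root number $+1$. It thus predicts that each such class
gives a second syzygy among the Jacobi forms of index $p$.
\end{remark}

\section{Proof of the main theorem}
If $\J_m$ is free, then so is its dual $M(V_m)$, and $h(V_m)=0$. Part (a) therefore
follows from Proposition~\ref{lift}. For $p=2$, parts (b) and (c) follow from
Ibukiyama's theorem \cite{Ibu} and from $n(2)=0$. From now on $p$ is an odd prime.

Let $\omega$ be the Weil representation of the form $-px^2$. Its theta functions
include the complex conjugates of the $\vartheta_{p,r}(\tau,0)$. For a prime
$\ell$, let $K_\ell$ be the inverse image of $\Sp(4,\Z_\ell)$ in $\Mp_4(\Q_\ell)$.
Let $E_\ell\subset\omega_\ell$ be the space of even functions on
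$(\frac1{2p}\Z_\ell/\Z_\ell)^2$, and let $E_\ell^1$ be its analogue for $\Mp_2$.
These representations of the compact groups are irreducible. Indeed, the
translations act on the natural basis by distinct characters, and the Fourier
transform of each basis vector is non-zero at the origin.

Forms with values in $V_p^*$ correspond to adelic forms of type
$\bigotimes_\ell E_\ell$. A $(0,1)$-form of weight $\frac32$ has the archimedean
type $\kappa_1=(\frac32,-\frac12)$, and its complex conjugate has the type
$\kappa_2=(\frac12,-\frac32)$. Hence
\begin{equation}\label{count}
\dim\Harm(V_p^*)=\sum_\pi[\pi_\infty:\kappa_1]\prod_\ell[\pi_\ell:E_\ell],\qquad
\dim\Harm(V_p)=\sum_\pi[\pi_\infty:\kappa_2]\prod_\ell[\pi_\ell:E_\ell].
\end{equation}
Here $\pi$ runs, with multiplicity, through the representations in the genuine
discrete spectrum with infinitesimal character $(\frac12,\frac12)$.

We begin with the finite places. Let $\nu$ be the absolute value of $\Q_\ell$ and
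let $\eta_0$ be the unramified character of order $2$. We use $\times$ and
$\rtimes$ for normalized genuine induction, with the twist for which the even part
of $\omega_\ell$ embeds in $\nu^{-3/2}\times\nu^{-1/2}\rtimes1$. The letters
$\mu,\mu_i$ denote unramified characters, and $\eta\in\{1,\eta_0\}$.

Recall from \cite{GS1} that $\mu\rtimes1$ is reducible only for
$\mu=\eta\nu^{\pm1/2}$. The representation $\eta\nu^{1/2}\rtimes1$ has a square
integrable subrepresentation $\St_\eta$, with parameter $\eta S_2$. The quotient
$\omega_\eta^+$ is the even Weil representation of $-upx^2$, where $u$ is a unit
with Hilbert symbol $(u,\cdot)=\eta$. The next lemma is closely related to
results in \cite{Murase,GS2,TW}.

\begin{lemma}\label{type}
\begin{enumerate}
\item[(a)] The type $E_\ell$ occurs once in $\mu_1\times\mu_2\rtimes1$, and does
not occur in $\mu\St_{\GL_2}\rtimes1$. It occurs in $\mu\rtimes\St_\eta$ if and
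only if $(\ell,\eta)=(p,\eta_0)$.
\item[(b)] Every irreducible representation containing $E_\ell$ is a subquotient
of some $\mu_1\times\mu_2\rtimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the Iwasawa decomposition and Frobenius reciprocity. The coinvariants
of $E_\ell$ for the integral Siegel radical form a line, given by evaluation at
$0$. This proves the first sentence. The coinvariants for the integral Klingen
radical are $E_\ell^1$, which occurs once in $\eta\nu^{1/2}\rtimes1$. So we have to
decide when $E_\ell^1$ occurs in $\omega_\eta^+$.

The action on the functions on $\frac1{2p}\Z_\ell/\Z_\ell$ depends only on the
finite quadratic form $-upx^2$ modulo $\Z_\ell$. For $\ell=2$ we can take
$u\in\{1,5\}$. So this form is isometric to $-px^2$ unless
$(\ell,\eta)=(p,\eta_0)$. In that exceptional case, these functions are all the
vectors fixed by the two root groups of level $p$. The non-trivial characters by
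which the translations act on them differ from those in $E_p^1$. Hence $E_p^1$
does not occur in $\omega^+_{\eta_0}$.

(b) Consider the Hecke algebra of compactly supported functions $H$ with values in
$\operatorname{End}E_\ell$ and $H(kgk_1)=kH(g)k_1$ for $k,k_1\in K_\ell$. The double
cosets are represented by lifts $t$ of
$\operatorname{diag}(\ell^a,\ell^b,\ell^{-a},\ell^{-b})$ with $a\geq b\geq0$. The
long root groups of level $\ell^2$ act trivially on $E_\ell$. So for $a\geq1$ the
operator $H(t)$ factors through the coinvariants of the first long root group,
and takes values in the invariants of the opposite one. Both spaces are
isomorphic to $E_\ell^1$. If $b=0$, Schur's lemma determines $H(t)$ up to a
scalar. If $b\geq1$, the same argument for the second long root reduces both
spaces to lines. Thus each double coset supports at most one function, up to
scalars.

One such function is the restriction of the matrix coefficient of $\omega_\ell$ on
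$E_\ell$. At $t$, its diagonal entry for the characteristic function of
$\Z_\ell^2$ is non-zero. Up to a non-zero factor, this entry is the leading
coefficient of the Satake transform. By the usual triangularity, the Satake
transform is an isomorphism onto the Weyl-invariant Laurent polynomials. Every
simple module of the Hecke algebra therefore comes from a principal series.
\end{proof}

\begin{lemma}\label{param}
If an irreducible representation $\pi$ contains $E_\ell$, then its $L$-parameter is
\begin{equation}\label{shapes}
\mu_1\oplus\mu_2\oplus\mu_2^{-1}\oplus\mu_1^{-1},\qquad\text{or}\qquad
\mu_1\oplus\eta_0S_2\oplus\mu_1^{-1}\ \text{ with }\ell=p.
\end{equation}
Conversely, suppose that $|\mu_i|=\nu^{e_i}$ with $|e_i|<\frac12$. Then exactly one
member $\pi$ of the packet of either parameter contains $E_\ell$. It contains it
once, and $s(\pi)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{type}(b) there is an embedding
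$\pi\subset\mu_1\times\mu_2\rtimes1$. Write $|\mu_i|=\nu^{e_i}$. We can produce new
embeddings in two ways. If $e_1-e_2>-1$, we may interchange $\mu_1$ and $\mu_2$.
If $e_2>0$, we may invert $\mu_2$, unless $\ell=p$ and $\mu_2=\eta_0\nu^{1/2}$.
Indeed, in both cases the induced representation of rank one is either
irreducible or has a Steinberg subrepresentation. By Lemma~\ref{type}(a), $\pi$
does not lie in the representation induced from the latter.

Suppose that $\pi$ is square integrable. Casselman's criterion gives $e_1>0$ for
every embedding. The first operation then shows that $e_2>0$ for every embedding.
The second forces $\mu_2=\eta_0\nu^{1/2}$, and the first again gives
$\mu_1=\eta_0\nu^{1/2}$. By Lemma~\ref{type}(a), $\pi$ is then a constituent of the
unitary representation $(\eta_0\circ\det)\rtimes1$. So it embeds in
$\eta_0\nu^{-1/2}\times\eta_0\nu^{1/2}\rtimes1$, a contradiction.

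The $L$-parameters are compatible with tempered induction and with the Langlands
classification \cite[Theorem 1.3]{GS1}. So $\pi$ is a subquotient of a
representation induced from an essentially square integrable representation of a
proper Levi subgroup, and it has the parameter of the inducing data. Now
(\ref{shapes}) follows from Lemma~\ref{type}.

For the converse, the only candidate is the subquotient $\pi$ containing $E_\ell$
of the relevant principal series. In the first case it has the required
parameter, because no exponent equals $\pm\frac12$. In the second case we may
assume $e_1\geq0$. If the parameter of $\pi$ were unramified, then $\pi$ would be
the unique irreducible subrepresentation of
\[
\eta_0\nu^{-1/2}\times\mu_1^{-1}\rtimes1\ \cong\
\mu_1^{-1}\times\eta_0\nu^{-1/2}\rtimes1 .
\]
It would then lie in $\mu_1^{-1}\rtimes\omega^+_{\eta_0}$, which does not contain
$E_p$. So $\pi$ has the required parameter in this case too.

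Finally, the product of $s(\pi)$ and the root number is the sign by which the
central character of $\pi$ differs from that of the even Weil representation
\cite[Theorem 1.4]{GS1}. This sign is $1$, since both contain $E_\ell$. The root
number of $\eta S_2$ is $-\eta(\ell)$, so both parameters (\ref{shapes}) have root
number $1$. Hence $s(\pi)=1$.
\end{proof}

\begin{lemma}\label{match}
Suppose that $\pi$ contributes to (\ref{count}). Then its parameter $\phi$ is
trivial on the inertia group at every prime, and has the infinitesimal character
$\{\frac12,\frac12,-\frac12,-\frac12\}$.
\end{lemma}

\begin{proof}
We use the $\gamma$-factors of the doubling method \cite{Gan}. They are
multiplicative under parabolic induction, and for a subquotient of a principal
series they are products of four Tate factors. They satisfy the global functional
equation for cuspidal representations. By multiplicativity they also satisfy it
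for $\pi$, which is a subquotient of a representation induced from cuspidal data.
Comparing with the functional equation for $\phi$, we find that the product of the
ratios $\gamma(s,\pi_v)/\gamma(s,\phi_v)$ over a large finite set of places is $1$.

The divisor of the ratio at $\ell$ has period $2\pi i/\log\ell$, and these periods
are pairwise incommensurable. The divisor of the ratio at infinity lies on
finitely many horizontal lines. Hence every one of these divisors is zero.

Put $x=\ell^{-s}$. Regard $\phi_\ell$ as a semisimple representation of the Weil
group, and let $P(x)=\det(1-x\,\mathrm{Frob})$ on its inertia invariants. Then
$\gamma(s,\phi_\ell)$ has the divisor of $P(x)/P(\ell x)$, and this divisor
determines $P$. Lemma~\ref{type}(b) thus gives $\deg P=4$.

At infinity, the Tate factor of $|\cdot|^a$ or of $\operatorname{sgn}|\cdot|^a$
satisfies $\gamma(s)/\gamma(s+2)=c\,(s+a)(s+a+1)$ with a constant $c$. So the
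divisor of a product of such factors determines the multiset of exponents $a$,
which is the infinitesimal character.
\end{proof}

We now go through the parameters of Theorem~\ref{GI}. A quadratic character of
$\Q$ that is unramified at all primes is trivial. So Lemma~\ref{match} excludes
$\chi[2]\boxplus\tilde\chi[2]$ and $\varrho[2]$, and forces $\chi=1$ in
$\sigma\boxplus\chi[2]$. It excludes $\chi[4]$ by the infinitesimal character. The
local components of a unitary cuspidal representation of $\GL_n$ have exponents
of absolute value less than $\frac12$. It follows that $\sigma$, $\sigma_1$ and
$\sigma_2$ come from newforms of weight $2$, and that $\Pi$ has the parameter
$I_1\oplus I_1$ at infinity. Three cases remain.

\medskip\noindent
\emph{The case $\phi=\sigma_1\boxplus\sigma_2$.} By Theorem~\ref{GI}(a) and
Lemma~\ref{param}, the product of the two levels divides $p$. This is impossible,
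as there is no cusp form of weight $2$ and level $1$.

\medskip\noindent
\emph{The case $\phi=\Pi$.} By Lemma~\ref{param}, the packets contain all the types
$E_\ell$ exactly when $\Pi$ has conductor dividing $p$ and root number $1$ at $p$.
(A symplectic parameter of conductor $p$ has the form
$\mu\oplus\eta S_2\oplus\mu^{-1}$.) There are $n(p)$ such $\Pi$. For each of them the
components $\pi_\ell$ are uniquely determined, and $s(\pi_\ell)=1$.

The packet of $I_1\oplus I_1$ consists of the two constituents of $D_2\rtimes1$
\cite{AB}. The centralizer of this parameter is $\mathrm O_2(\C)$, and $-1$ lies in
its identity component. So $s(\pi_\infty)=1$ for both constituents. The root number
at infinity is also $1$. By Theorem~\ref{GI}(a), both tensor products occur with
multiplicity one. They are cuspidal, because the Satake parameters of a
non-cuspidal representation come from an isobaric sum with terms of rank at most
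$2$.

The restriction of $\kappa_1$ or $\kappa_2$ to $\mathrm O(2)$ is, up to a twist, the
sum of a character and the two-dimensional representation of weight $2$. By
Frobenius reciprocity, each $\kappa_i$ occurs once in $D_2\rtimes1$. This case
therefore contributes exactly $n(p)$ to each sum in (\ref{count}), and the
contribution is cuspidal.

\medskip\noindent
\emph{The case $\phi=\sigma\boxplus1[2]$.} By Lemma~\ref{match}, each $\sigma_\ell$
is unramified or of the form $\eta\St$. By Theorem~\ref{GI}(b) and
Lemma~\ref{param}, the latter requires $(\ell,\eta)=(p,\eta_0)$. So $\sigma$ comes
from a newform of weight $2$ and level $p$ that is fixed by the Fricke involution.
Hence this case does not occur if $g^+(p)=0$.

We claim that it never contributes to the first sum in (\ref{count}). The component
$\pi_\infty$ is a theta lift from $\mathrm O(3,0)$ or from $\mathrm O(1,2)$. The
types of a lift from $\mathrm O(3,0)$ have both entries at least $\frac32$, which
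excludes $\kappa_1$. For $\mathrm O(1,2)$ we use the Fock model. There the type
$(a-\frac12,b-\frac12)$ first occurs in a degree congruent to $a+b$ modulo $2$, and
this parity is constant on $\pi_\infty$. The type $\kappa_1$ has $(a,b)=(2,0)$ and
degree $2$. By \cite{Howe}, the types of least degree in $\pi_\infty$ lie in the
joint harmonics, and correspond to types of $\sigma_\infty$. Since $D_2$ has no
vector of weight $0$, the degree $0$ does not occur. So if $\kappa_1$ occurred, it
would lie in the joint harmonics. This is impossible, because harmonic
polynomials for $\mathrm O(1)$ have degree at most $1$, which forces $a\leq1$.

\medskip
Combining the three cases with Proposition~\ref{sandwich}, we obtain
\[
h(V_p^*)=n(p)\quad\text{for all }p,\qquad\qquad h(V_p)=n(p)\quad\text{if }g^+(p)=0 .
\]
If $g^+(p)=0$, then $p\leq71$, and $n(p)=0$ by Theorem~\ref{PY}. Both groups in
(\ref{ext}) then vanish, so $\J_p$ is free. This proves (b).

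For any $p$, Proposition~\ref{algebra}(b) shows that $H^2_\mm(\J_p)$ is concentrated
in the Jacobi weight $2$. In particular it is killed by $\mm$. Since $\J_p$ has
depth at least $2$, the self-duality of the Koszul complex gives
\[
\operatorname{Tor}_2^A(\C,\J_p)\cong\Ext^2_A(\C,\J_p)(-32)\cong
H^2_\mm(\J_p)(-32).
\]
This space has dimension $n(p)$ and lies in weight $34$, which proves (c). \qed

\end{document}
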